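\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathrsfs,dsfont,enumerate}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
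\newcommand{\sK}{\mathscr{K}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\1}{\mathds{1}}
\newcommand{\tc}{\tau_{\rm cov}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\hm}{\operatorname{hm}}

\begin{document}

\title{Limit laws for the cover time of the planar elephant random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the limit law of the cover time of the torus $(\ZZ/L\ZZ)^2$ by the elephant random walk, for every memory parameter $p\in[0,1)$. For $p\leq5/8$, the critical value included, the cover time is at vanishing Kolmogorov distance from that of simple random walk. By a recent theorem of Zhou, its limit is then a Gumbel law shifted by a critical Gaussian chaos. For $p>5/8$ a different law appears. The chaos is replaced by an explicit negative power of the norm of the superdiffusive limit of the walk, and the normalized $\log\log L$ correction jumps from $-1$ to $+2$. The last unvisited sites form a Poisson process of finite clusters, whose shapes are given by two-dimensional random interlacements at level $3/(8(1-p))$. All constants in this regime are identified.
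\end{abstract}

\maketitle

\section{Introduction}

The elephant random walk (ERW) is due to Sch\"utz and Trimper \cite{ST}, and its multidimensional form to Bercu and Laulin \cite{BL}. In the plane it is a nearest-neighbor walk $\widetilde S$ on $\ZZ^2$ which leaves the origin in a uniform direction. To make any later step, it samples uniformly one of the steps already made. It copies that step with probability $p$, and otherwise takes one of the three remaining directions at random. We fix $p\in[0,1)$ and put
\[
\alpha:=\frac{4p-1}{3}.
\]
The walk is diffusive for $p<5/8$, critical for $p=5/8$ and superdiffusive for $p>5/8$. In the last case
\[
Y:=\lim_{k\to\infty}k^{-\alpha}\widetilde S_k
\]
exists and is non-zero almost surely. Let $S$ be the projection of $\widetilde S$ onto $\TT:=(\ZZ/L\ZZ)^2$, and let $\tc$ be the first time by which $S$ has visited all of $\TT$. We write $\PP^{(0)}$ for the law of simple random walk, which is the case $\alpha=0$.

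For simple random walk, Dembo, Peres, Rosen and Zeitouni \cite{DPRZ} proved that $\tc/(L\log L)^2\to4/\pi$ in probability. The second-order term was found by Belius and Kistler \cite{BK} for Brownian motion and by Abe \cite{Abe} on the lattice. Limit laws in two dimensions are very recent. They were obtained by Louidor and Saglietti \cite{LS} for wired domains, by Dembo, Rosen and Zeitouni \cite{DRZ} for Brownian motion on the torus, and by Zhou \cite{Zhou}, who showed that under $\PP^{(0)}$
\begin{equation}\label{eqSRW}
\frac{\tc}{(2/\pi)L^2\log L}-2\log L+\log\log L\Longrightarrow\zeta+\log(\kappa Z).
\end{equation}
Here $\kappa>0$ is a constant, $Z$ is the total mass of the critical chaos of the zero-average Gaussian free field on the unit torus, and $\zeta$ is an independent variable with $\PP(\zeta\leq z)=\exp(-e^{-z})$. In dimensions at least three the limit is a pure Gumbel law, by a theorem of Belius \cite{Belius}.

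For the planar ERW, Qin \cite[Theorem 1.3]{Qin} proved that $\tc$ has order $(L\log L)^2$ for every $p<1$, with leading constant $4/\pi$ when $p<5/8$. Whether a leading constant exists for $p\geq5/8$ is asked in \cite[Question 2]{Qin}. We go down to the scale of the fluctuations and determine the limit law for every $p<1$. Up to and including the critical parameter, the memory is invisible even on this scale.

\begin{theorem}\label{thmsub}
If $p\in[0,5/8]$, then
\begin{equation}\label{eqKol}
\lim_{L\to\infty}\ \sup_{T\geq0}\bigl|\PP(\tc\leq T)-\PP^{(0)}(\tc\leq T)\bigr|=0.
\end{equation}
Consequently \eqref{eqSRW} holds for the ERW, with the same $\kappa$ and $Z$.
\end{theorem}

The preprint \cite{Zhou} is used only for the last sentence of Theorem~\ref{thmsub}.

The superdiffusive law involves the two-dimensional random interlacements of Comets, Popov and Vachkovskaia \cite{CPV}. Their vacant set $\cV^\beta$ at level $\beta>0$ is the random subset of $\ZZ^2$ which contains $0$ and satisfies
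\begin{equation}\label{eqRI}
\PP(K\subset\cV^\beta)=e^{-\pi\beta\capa(K)}\qquad\text{for all finite }K\ni0.
\end{equation}
The capacity is recalled in Section~\ref{secpre}. The set $\cV^\beta$ is almost surely finite for $\beta>1$ \cite[Theorem 2.5(ii)]{CPV}, and infinite for $\beta=1$ \cite{CP}. For $p>5/8$ define
\begin{equation}\label{eqconst}
\theta:=\frac{8(1-p)}3\in(0,1),\qquad\beta:=\frac1\theta,\qquad
\chi:=\EE\frac1{|\cV^\beta|}>0,\qquad
\Xi:=\frac{4\theta}{\pi e}\left(\frac{8}{\alpha^2|Y|^2}\right)^{\beta}.
\end{equation}

\begin{theorem}\label{thmsuper}
If $p\in(5/8,1)$, then as $L\to\infty$,
\[
\left(Y,\ \frac{\tc}{(2\theta/\pi)L^2\log L}-2\log L-2\log\log L\right)
\Longrightarrow\bigl(Y,\ \zeta+\log(\chi\,\Xi)\bigr),
\]
where $\zeta$ is a standard Gumbel variable independent of $Y$.
\end{theorem}

Theorem~\ref{thmsuper} comes from a description of the whole unvisited set. For $z\in\RR$, let
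\begin{equation}\label{eqTz}
T_L(z):=\left\lfloor\frac{2\theta}\pi L^2\log L\,(2\log L+2\log\log L+z)\right\rfloor.
\end{equation}
Join two sites that are unvisited at time $T_L(z)$ if their distance is at most $\log L$, and call the components \emph{clusters}. Let $\sK$ be the countable family of finite subsets of $\ZZ^2$ whose lexicographically smallest point is $0$. A cluster of diameter at most $\log L$ has a unique representation $x+K$ with $x\in\TT$ and $K\in\sK$. Let $\cN_L$ be the point process of the corresponding pairs $(x/L,K)$.

\begin{theorem}\label{thmclusters}
Let $p\in(5/8,1)$ and $z\in\RR$. The largest diameter of a cluster is tight, and $(Y,\cN_L)\Longrightarrow(Y,\cN)$. Given $Y$, the process $\cN$ is Poisson on $(\RR/\ZZ)^2\times\sK$ with intensity
\[
\Xi e^{-z}\,dx\otimes\mathsf m,\qquad\mathsf m(K):=\PP(\cV^\beta=K).
\]
The measure $\mathsf m$ has total mass $\chi$.
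\end{theorem}

The variables $\tc/(L\log L)^2$ are uniformly integrable \cite[Proposition 4.4]{Qin}. Hence \eqref{eqKol}, \cite{DPRZ} and Theorem~\ref{thmsuper} give, for every $p<1$,
\[
\frac{\tc}{L^2\log^2L}\longrightarrow\frac4\pi\min\left\{1,\frac{8(1-p)}3\right\}\qquad\text{in }L^1,
\]
which in particular settles the planar case of \cite[Question 2]{Qin}.

Here is the reason for the transition. Near the cover time, the superdiffusive walk has a drift of size about $L^{-\theta}$. It resembles simple random walk only up to distance $L^\theta$, and the logarithmic correlations that produce the chaos in \eqref{eqSRW} stop at that scale. Around a late site one sees interlacements at level $1/\theta>1$ instead of the critical level $1$, so the clusters are finite. The size of the drift is proportional to $|Y|$ and decays with time. These two facts give the random shift and the new $\log\log L$ term.

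Both proofs start by replacing the ERW with a walk that reads its memory after a delay. The cost is measured by relative entropy, as in \cite{Qin}; see also the change of measure of Curien and Laulin \cite{CL}. For Theorem~\ref{thmsub} we then exchange blocks of steps one at a time, in the manner of Lindeberg. A direct bound on the effect of each exchange is not summable to $o(1)$, and the main point is a cancellation that gains almost a factor $\log L$. For Theorem~\ref{thmclusters} we compute avoidance probabilities from approximate eigenfunctions. These are time-dependent, non-reversible versions of the normalized mean hitting time familiar from the theory of rare events \cite{AB}. Large clusters are excluded by a truncation on occupation times, an idea used for simple random walk in \cite{DPRZ06,CPV}.

Section~\ref{secpre} constructs the delayed walk. Section~\ref{secsub} proves Theorem~\ref{thmsub}, and Section~\ref{secsuper} proves Theorems~\ref{thmsuper} and \ref{thmclusters}.

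\section{Notation and preliminary estimates}\label{secpre}

Throughout, $L$ is large and
\[
N:=L^2,\qquad\Lambda:=\log L.
\]
For $x\in\TT$, $|x|$ is the Euclidean norm of a shortest lift, and $B(x,r)$ is the closed ball. The unit mass at $x$ is $\1_x$. Constants $c,C>0$ may depend on $p$ and may change between occurrences.

The steps are $X_1,X_2,\ldots\in\{\pm e_1,\pm e_2\}$, and $\FF_k:=\sigma(X_1,\ldots,X_k)$. A step law is regarded as a vector in $\RR^4$, and $u$ is the uniform one. For a step law $q$, put
\[
v(q):=\sum_eq(e)e,\qquad\phi_q(\xi):=\sum_eq(e)e^{\mathrm i\xi\cdot e},\qquad P_qf(x):=\sum_eq(e)f(x+e).
\]
Fourier sums on $\TT$ run over $\xi\in(2\pi/L)\ZZ^2\cap(-\pi,\pi]^2$.

We use standard potential theory from \cite[Sections 4.4 and 6.6]{LL} and \cite[Section 2.1]{CPV}. The potential kernel of simple random walk is
\[
a(x)=\int_{[-\pi,\pi]^2}\frac{1-\cos(\xi\cdot x)}{1-\phi_u(\xi)}\frac{d\xi}{(2\pi)^2}=\frac2\pi\log(1+|x|)+O(1).
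\]
If $K\subset\ZZ^2$ is finite and $\hm_K$ is its harmonic measure from infinity, then $a*\hm_K$ is constant on $K$. This constant is $\capa(K)$, and it is translation invariant.

\begin{lemma}\label{lemheat}
Let $W_j$ be a sum of $j\geq1$ independent steps, each of which takes every direction with probability at least $1/8$. For $x\in\TT$,
\begin{align}
\PP(W_j\equiv x)&\leq C(j^{-1}+N^{-1}),\label{eqheat}\\
|N\,\PP(W_j\equiv x)-\mathrm{par}_j(x)|&\leq Ce^{-cj/N}\qquad\text{if }j\geq N,\label{eqmix}
\end{align}
where $\mathrm{par}_j(x):=1$ for odd $L$ and $\mathrm{par}_j(x):=1+(-1)^{j+x_1+x_2}$ for even $L$.
\end{lemma}

\begin{proof}
For such a step law,
\[
1-|\phi_q(\xi)|^2=\sum_{e,e'}q(e)q(e')\bigl(1-\cos(\xi\cdot(e-e'))\bigr)\geq c\bigl(2-\cos(\xi_1+\xi_2)-\cos(\xi_1-\xi_2)\bigr).
\]
Thus
\begin{equation}\label{eqphi}
|\phi_q(\xi)|\leq e^{-c\,d(\xi)^2},
\end{equation}
where $d(\xi)$ is the distance modulo $2\pi$ from $\xi$ to $\{(0,0),(\pi,\pi)\}$. Both claims follow by Fourier inversion. The frequencies with $d(\xi)=0$ give $\mathrm{par}_j$, and all the others have $d(\xi)\geq\pi/L$.
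\end{proof}

Let $\Delta_k(e):=\#\{i\leq k:X_i=e\}-k/4$. Given $\FF_k$, the step $X_{k+1}$ of the ERW has law $\mu_k:=u+\alpha\Delta_k/k$. Set $\gamma_k:=\prod_{i<k}(1+\alpha/i)\sim k^\alpha/\Gamma(1+\alpha)$. Then $M_k:=\Delta_k/\gamma_k$ is a martingale, and
\begin{equation}\label{eqmart}
\mu_k=u+\frac{\alpha\gamma_k}kM_k,\qquad|M_k-M_{k-1}|\leq\frac C{\gamma_k}.
\end{equation}
If $\alpha>1/2$, then $M$ is bounded in $L^2$ and converges almost surely. Since $\widetilde S_k=\sum_e\Delta_k(e)e$, its limit determines $Y$.

\begin{lemma}\label{lemERW}
\begin{enumerate}[(i)]
\item For $m\geq2$, $\EE|\{\widetilde S_0,\ldots,\widetilde S_m\}|\leq Cm/\log m$.
\item If $\alpha>1/2$, then almost surely $\bn\cdot Y\neq0$ for all $\bn\in\ZZ^2\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eqmart}, $\EE|\mu_k-u|\leq Ck^{-\varepsilon}$ with $\varepsilon:=\min\{1/4,1-\alpha\}$. Cut $[\sqrt m,m]$ into blocks of length $\ell=\lceil m^{\varepsilon/4}\rceil$. Each block can be coupled with simple random walk, with failure probability at most $C\ell m^{-\varepsilon/2}$. The mean range of $\ell$ steps of simple random walk is $O(\ell/\log\ell)$ \cite{DE}. Summing over the blocks proves (i).

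(ii) In fact $Y$ has a density \cite{GLR}, but a direct proof is short. The martingale $V_k:=\bn\cdot\widetilde S_k/\gamma_k$ has increments bounded by $C/\gamma_k$. Their conditional variances are at least $c/\gamma_k^2$, because $\mu_k(e)\geq(1-\alpha)/4$. With $\bar V_k:=V_k^2+\sum_{i>k}\gamma_i^{-2}$, orthogonality and Burkholder's inequality give $\EE(V_\infty^2\mid\FF_k)\geq c\bar V_k$ and $\EE(V_\infty^4\mid\FF_k)\leq C\bar V_k^2$. By Cauchy--Schwarz, $\PP(V_\infty\neq0\mid\FF_k)\geq c$ for all $k$. L\'evy's zero-one law shows that $V_\infty\neq0$ almost surely.
\end{proof}

We now introduce the delay. Fix $\delta:=1/100$ and set
\begin{gather*}
s:=\lfloor N\Lambda^{-2}\rfloor,\qquad n:=2\lceil\Lambda^{2+\delta}\rceil,\qquad D:=ns,\qquad j_0:=\lceil\Lambda^{1-2\delta}\rceil,\\
m_0:=j_0D,\qquad m_1:=m_0+D,\qquad T_*:=\lceil2N\Lambda^2\rceil.
\end{gather*}
Thus $D\asymp N\Lambda^\delta$ and $m_0\asymp N\Lambda^{1-\delta}$. The delayed walk is only needed up to time $2T_*$. For $j\geq j_0$, define a truncation $\overline M_j$ of $M_{(j-1)D}$ as follows. If $\alpha\leq1/2$, let
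\[
\overline M_j:=M_{(j-1)D}\,\1\bigl\{\gamma_{jD}|M_{(j-1)D}|\leq\Lambda^{1/2+\delta}\sqrt{jD}\bigr\}.
\]
If $\alpha>1/2$, let $\overline M_{j_0}:=M_{m_0-D}\1\{|M_{m_0-D}|\leq\Lambda\}$ and
\[
\overline M_{j+1}-\overline M_j:=(M_{jD}-M_{(j-1)D})\,\1\bigl\{|M_{jD}-M_{(j-1)D}|\leq\Lambda^\delta\sqrt D\,(jD)^{-\alpha}\bigr\}.
\]
Put
\[
q_k:=u+\frac{\alpha\gamma_k}k\overline M_j\qquad\text{for }jD\leq k<(j+1)D,\quad j\geq j_0.
\]
Let $\QQ$ be the law under which the first $m_0$ steps are those of the ERW and, for $k\geq m_0$, the conditional law of $X_{k+1}$ given $\FF_k$ is $q_k$.

The vector $q_k$ is $\FF_{k-D}$-measurable. Therefore, for $t\geq m_0$, \emph{the steps $X_{t+1},\ldots,X_{t+D}$ are independent under $\QQ(\,\cdot\mid\FF_t)$}. The truncation gives the following bounds on every path. If $\alpha\leq1/2$, then
\begin{equation}\label{eqqsub}
|q_k-u|\leq C\Lambda^{1/2+\delta}k^{-1/2}\leq C\Lambda^{3\delta/2}/L.
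\end{equation}
If $\alpha>1/2$, then $|\overline M_j-\overline M_{j_0}|\leq\Lambda^3L^{1-2\alpha}$, and
\begin{equation}\label{eqqsuper}
q_{k+1}-q_k=-\frac{1-\alpha}{k+1}(q_k-u)+d_k,\qquad|d_k|\leq\epsilon_k,\qquad\sum_k\epsilon_k\leq\frac{\Lambda^{2\delta}}L,
\end{equation}
with deterministic $\epsilon_k$. Indeed, $d_k=0$ unless $k+1=(j+1)D$, and then $|d_k|\leq C\Lambda^\delta/(jL)$. In both cases $q_k(e)\geq1/8$ for large $L$.

\begin{proposition}\label{propdelay}
The total variation distance between $\PP$ and $\QQ$ on $\FF_{2T_*}$ tends to zero.
\end{proposition}

\begin{proof}
There are $O(\Lambda^2)$ truncations. By \eqref{eqmart} and Azuma's inequality, each is active with $\PP$-probability at most $Ce^{-c\Lambda^{2\delta}}$. For $\alpha\leq1/2$ this uses $\sum_{i\leq k}\gamma_i^{-2}\leq Ck\Lambda\gamma_k^{-2}$. So, with $\PP$-probability $1-o(1)$, we have $\overline M_j=M_{(j-1)D}$ for all $j$.

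Let $\PP'$ use the step laws $\mu_k$ until the first block in which this identity fails, and the laws $q_k$ from then on. Then $\|\PP-\PP'\|_{\rm TV}\to0$. The relative entropy of $\mu_k$ with respect to $q_k$ is at most $8|\mu_k-q_k|^2$. By the chain rule, the relative entropy of $\PP'$ with respect to $\QQ$ is at most
\[
C\sum_{k\geq m_0}\frac{\gamma_k^2}{k^2}\,\EE\bigl|M_k-M_{(\lfloor k/D\rfloor-1)D}\bigr|^2\leq C\sum_{k\geq m_0}\frac D{k^2}\leq\frac C{j_0}.
\]
Pinsker's inequality finishes the proof.
\end{proof}

Let $\mathcal R:=\{S_0,\ldots,S_{m_1}\}$. Since $|\mathcal R|\leq N$, Lemma~\ref{lemERW}(i) and Proposition~\ref{propdelay} give
\begin{equation}\label{eqinit}
\EE_\QQ|\mathcal R|=o(N).
\end{equation}

\section{The diffusive and critical regimes}\label{secsub}

In this section $\alpha\leq1/2$. A step law $q$ is called \emph{weakly biased} if $|q-u|\leq\Lambda/L$. By \eqref{eqqsub}, all the laws $q_k$ are weakly biased. Put $r:=L\Lambda^{-10}$.

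\subsection{Hitting estimates}

\begin{lemma}\label{lemhit}
Consider a walk on $\TT$ started at $y$, with independent weakly biased steps. Let $|x-y|\geq r$.
\begin{enumerate}[(i)]
\item The walk visits $x$ within $D$ steps with probability at most $C\Lambda^{-1+\delta}$.
\item If also $|x-y'|\geq r$, the probability that it visits $x$ within $s$ steps and is at $y'$ at time $s$ is at most $C\Lambda^{-1+\delta}/s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j_1:=\lfloor N\Lambda^{-23}\rfloor$. The mean displacement up to time $j_1$ is $o(r)$. By Hoeffding's maximal inequality, $x$ is reached by time $j_1$ with probability at most $Ce^{-c\Lambda^3}$. By \eqref{eqheat}, the mean number of visits to $x$ during $[j_1,D+L^{1/4}]$ is at most $C\Lambda^\delta$. After any visit, the next $L^{1/4}$ steps can be coupled with simple random walk with failure probability $O(\Lambda L^{-3/4})$. They therefore contain at least $c\Lambda$ visits on average. This proves (i).

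For (ii), suppose that the visit occurs in the first half of the $s$ steps. We apply (i) to that half and \eqref{eqheat} to the other one. A visit in the second half is treated in the same way, using the reversed walk from $y'$. Its steps are again independent and weakly biased.
\end{proof}

\subsection{A decomposition of the cover event}

Fix deterministic times $t\leq T$. Cut the window $[t,t+D]$ into the $n$ \emph{pieces} $[t+(i-1)s,t+is]$, and let $R_i$ be the set of sites visited during piece $i$ at times not exceeding $T$. Pieces $2,\ldots,n-1$ are called interior. Let $A$ be the set of sites not visited during $[0,T]\setminus(t,t+D)$, and let $A':=A\setminus(R_1\cup R_n)$. Define
\[
F:=\1\{\tc\leq T\},\qquad F_0:=\1\{A'=\emptyset\},\qquad F_i:=\1\{\emptyset\neq A'\subset R_i\}\quad(1<i<n),
\]
and
\begin{equation}\label{eqdecomp}
\Err:=F-F_0-\sum_{1<i<n}F_i.
\end{equation}
The next lemma says that when the interior of the window is needed for covering, a single piece almost always does the work.

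\begin{lemma}\label{lemwindow}
Suppose that, given $\FF_t$, all steps after time $t$ are independent and weakly biased. Then, conditionally on $\FF_t$,
\[
\sum_{1<i<n}\EE F_i\leq C\Lambda^{-1+6\delta},\qquad\EE|\Err|\leq C\Lambda^{-2+12\delta}.
\]
\end{lemma}

\begin{proof}
Write $y_i:=S_{t+is}$. We condition on $\FF_t$, on $y_n$ and on the steps after time $t+D$. This fixes $A$, which we may assume to be nonempty. Inside the window we have a walk from $y_0$ conditioned to end at $y_n$. By \eqref{eqmix}, the conditioning event has probability at least $1/(2N)$. Together with \eqref{eqheat}, this gives the following rule.
\begin{equation}\label{eqrule}
\parbox{0.85\textwidth}{If an event depends on at most $D-N$ prescribed steps of the window, then the conditioning on $y_n$ increases its probability at most by a constant factor.}
\end{equation}
Note also that $|\Err|$ and $\sum_iF_i$ are at most $nF\leq\Lambda^3F$.

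Suppose first that $A$ contains $18$ points at mutual distances greater than $2r$. At least $16$ of them are at distance at least $r$ from both $y_0$ and $y_n$. If $F=1$, then eight of these are visited in the same half of the window. We apply \eqref{eqrule}, the strong Markov property and Lemma~\ref{lemhit}(i), using the reversed walk from $y_n$ for the second half. This gives $\EE F\leq C\Lambda^{-8+8\delta}$, and both claims follow.

Otherwise $A$ is contained in $17$ balls of radius $2r$. Let
\[
B:=\{y:r\leq\operatorname{dist}(y,A)\leq\sqrt s\,\Lambda^\delta\},\qquad\text{so that}\quad|B|\leq Cs\Lambda^{2\delta}.
\]
By \eqref{eqrule} and \eqref{eqheat}, one of $y_1,\ldots,y_{n-1}$ is within distance $r$ of $A$ with probability at most $Cnr^2/s\leq C\Lambda^{-15}$. The mean displacement within a piece is $O(\sqrt s)$. By \eqref{eqrule} and Hoeffding's inequality, some piece has diameter greater than $\sqrt s\,\Lambda^\delta$ with probability at most $Cne^{-c\Lambda^{2\delta}}$. These two events contribute $O(\Lambda^{-12})$ to our expectations. Outside them, every interior piece that meets $A$ has both endpoints in $B$.

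Order the sites of $\TT$. When $A'\neq\emptyset$, let $x^*$ be its first point. Let $x_i^*$ be the first point of $A'\setminus R_i$, with $x_i^*:=x^*$ if there is none. Then, with sums over interior pieces,
\begin{equation}\label{eqpairs}
F_i\leq\1\{x^*\in R_i\},\qquad|\Err|\leq\sum_{i\neq i'}\1\{x^*\in R_i,\ x_i^*\in R_{i'}\}.
\end{equation}
Indeed, if exactly $j\geq1$ interior pieces cover $A'$, then $|\Err|=j-1$, and every ordered pair of these pieces is counted. If none does but $F=1$, then some piece $i$ visits $x^*$ and another one must visit $x_i^*$. When $A'=\emptyset$, all $F_i$ with $i>1$ and $\Err$ vanish.

Given $y_0,\ldots,y_n$, the pieces are independent. The point $x^*$ depends only on pieces $1,n$, and $x_i^*$ only on pieces $1,n,i$. Put
\[
\varrho_i:=\1\{y_{i-1},y_i\in B\}\max_{x\in A}\PP(x\in R_i\mid y_{i-1},y_i).
\]
By \eqref{eqpairs}, it remains to bound $\sum_i\EE\varrho_i$ and $\sum_{i<i'}\EE\varrho_i\varrho_{i'}$.

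Let $\kappa_j:=((j+1)s)^{-1}+N^{-1}$. We sum over the endpoints of the marked pieces in $B$. Each marked piece costs $C\Lambda^{-1+\delta}/s$ by Lemma~\ref{lemhit}(ii). A stretch of $j\geq1$ unmarked pieces costs $C\kappa_j$ by \eqref{eqheat}, and the conditioning costs $2N$. Hence
\begin{align*}
\EE\varrho_i&\leq CN\Lambda^{-1+5\delta}\,s\,\kappa_{i-1}\kappa_{n-i},\\
\EE\varrho_i\varrho_{i'}&\leq CN\Lambda^{-2+10\delta}\,s^2\,\kappa_{i-1}\kappa_{i'-i-1}\kappa_{n-i'}.
\end{align*}
The second bound also holds for $i'=i+1$. In that case there is one endpoint fewer to sum over, and $1\leq s\Lambda^{2\delta}\kappa_0$. In each product, the factor $\kappa_j$ with the largest index is at most $C/N$. The other factors are summed using $\sum_{j\leq n}s\kappa_j\leq C\Lambda^\delta$.
\end{proof}

\subsection{Exchanging one block}

For $m\geq m_1$, let $\QQ^m$ be the law under which the first $m$ steps are distributed as under $\QQ$, and the later ones are independent and uniform. Put $\ell:=\lfloor\Lambda^{2-6\delta}\rfloor s\asymp N\Lambda^{-6\delta}$.

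\begin{proposition}\label{propswap}
For $m_1\leq m\leq T\leq T_*$,
\[
\bigl|\QQ^{m+\ell}(\tc\leq T)-\QQ^m(\tc\leq T)\bigr|\leq C\Lambda^{-3/2+14\delta}\frac L{\sqrt m}.
\]
\end{proposition}

\begin{proof}
Take $t:=m-D/2\geq m_0$ and condition on $\FF_t$, on which the two laws agree. Under both laws, the later steps are independent and weakly biased. Their distributions differ only in the block $I:=[m,m+\ell]$, which is a union of pieces in the middle of the window. By \eqref{eqqsub}, the difference there is at most $b:=C\Lambda^{1/2+\delta}m^{-1/2}$, and $\Lambda^\delta b\sqrt\ell=o(1)$. Write $\EE'$ and $\EE$ for the conditional expectations under $\QQ^{m+\ell}$ and $\QQ^m$. We use two facts about a bounded functional $H$ of the path.

\smallskip
(a) Changing $j$ of the step laws in $I$ from $u$ to $q_k$ changes $\EE H$ by at most
\[
C\Lambda^\delta b\sqrt j\,\EE|H|+C\|H\|_\infty e^{-c\Lambda^{2\delta}}.
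\]
Indeed, the log-likelihood ratio is a sum of $j$ independent terms of size $O(b)$, with means $O(b^2)$ under either law. By Hoeffding's inequality, its absolute value is at most $\Lambda^\delta b\sqrt j$ outside an event of probability $Ce^{-c\Lambda^{2\delta}}$ under both laws.

(b) Suppose that $H$ does not depend on the positions strictly inside some subinterval of the window, of length at least $D/3$. Call this interval a gap. Then changing step laws inside the gap changes the expectation of $H$ by at most $C\|H\|_\infty e^{-c\Lambda^\delta}$. This follows from \eqref{eqmix}, since the steps in the gap affect $H$ only through their sum modulo $L$.

\smallskip
We apply these facts to the terms of \eqref{eqdecomp}. For $F_0$, the block $I$ lies in the gap between pieces $1$ and $n$. If piece $i$ precedes $I$, then $F_i$ has a gap between pieces $i$ and $n$ which contains $I$. If piece $i$ follows $I$, the same holds for the gap between pieces $1$ and $i$. All these terms are covered by (b). If piece $i$ lies in $I$, then $F_i$ has a gap on each side of it. We use (b) twice for the rest of $I$, and then (a) with $j=s$ for the piece itself. Finally, we use (a) with $j=\ell$ for $\Err$. By Lemma~\ref{lemwindow},
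\[
|\EE'F-\EE F|\leq C\Lambda^\delta b\bigl(\sqrt s\,\Lambda^{-1+6\delta}+\sqrt\ell\,\Lambda^{-2+12\delta}\bigr)+Cne^{-c\Lambda^\delta}\leq CbL\Lambda^{-2+13\delta}.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thmsub}]
Let $m_1+D\leq T\leq T_*$. We sum Proposition~\ref{propswap} over $m=m_1,m_1+\ell,\ldots$ up to $T$. Since $\sum m^{-1/2}\leq C\sqrt{T_*}/\ell\leq C\Lambda^{1+6\delta}/L$, the total is $O(\Lambda^{-1/2+20\delta})=o(1)$. Together with Proposition~\ref{propdelay}, this gives, uniformly in $T$,
\[
\PP(\tc\leq T)=\QQ^{m_1}(\tc\leq T)+o(1).
\]

It remains to discard the first $m_1$ steps. Clearly $\QQ^{m_1}(\tc\leq T)\geq\PP^{(0)}(\tc\leq T-m_1)$. For the other direction, Lemma~\ref{lemwindow} with $t=m_1$ shows that $\QQ^{m_1}(\tc\leq T)=\QQ^{m_1}(F_0=1)+o(1)$. The set not visited during $[m_1+D-s,T]$ has the form $S_{m_1+D-s}+U'$, where $U'$ is independent of $\FF_{m_1+D-s}$. If $F_0=1$, then either $U'$ is empty, or its first point, shifted by $S_{m_1+D-s}$, belongs to $\{S_0,\ldots,S_{m_1+s}\}$. By \eqref{eqheat} and \eqref{eqinit},
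\[
\QQ^{m_1}(F_0=1)\leq\PP^{(0)}(\tc\leq T-m_1)+\frac CN\bigl(\EE_\QQ|\mathcal R|+s\bigr)=\PP^{(0)}(\tc\leq T-m_1)+o(1).
\]

We have shown that $\PP(\tc\leq T)=\PP^{(0)}(\tc\leq T-m_1)+o(1)$ for each $\alpha\leq1/2$. Comparing this with the case $\alpha=0$ gives \eqref{eqKol} for $T\in[m_1+D,T_*]$. By \cite{DPRZ}, $\PP^{(0)}(m_1+D<\tc\leq T_*)\to1$, so monotonicity extends the estimate to all $T$.
\end{proof}

\section{The superdiffusive regime}\label{secsuper}

Now $\alpha>1/2$, and $\theta=2(1-\alpha)$. Fix $z\in\RR$, put $T:=T_L(z)<T_*$, and let
\[
U:=\TT\setminus\{S_k:m_1\leq k\leq T\}.
\]
Fix also a realization of the ERW on $\ZZ^2$ for which $M_k$ converges and Lemma~\ref{lemERW}(ii) holds. We write $\bP$ and $\bE$ for $\QQ$ conditioned on the first $m_0$ steps being those of this realization. Until the last step of Section~\ref{secend}, $Y$ is thus a fixed vector.

Constants and error terms may depend on $z$ and on the realization. They are uniform in $k\in[m_0,T+1]$ and in the steps made after time $m_0$. By the construction of $q_k$,
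\begin{equation}\label{eqdrift}
|q_k-u|\leq Ck^{\alpha-1},\qquad v(q_k)=\alpha k^{\alpha-1}(Y+o(1)).
\end{equation}

\subsection{The Green function}

For a step law $q$, let
\[
g_q(x):=\frac1N\sum_{\xi\neq0}\frac{e^{\mathrm i\xi\cdot x}}{1-\phi_q(\xi)},\qquad\text{so that}\quad(I-P_q)g_q=\1_0-\frac1N.
\]
Write $g_k:=g_{q_k}$, $P_k:=P_{q_k}$ and $\|f\|_2^2:=N^{-1}\sum_xf(x)^2$. Define
\[
G_k:=\frac1\pi\log\frac{8k^\theta}{\alpha^2|Y|^2}=\frac{2\theta}\pi\Lambda+O(\log\Lambda).
\]

\begin{lemma}\label{lemgreen}
There is an absolute constant $C_0$ such that the following holds whenever $0<\eta<\min\{\theta/2,(1-\theta)/3\}$. Put $\rho:=L^{\theta+3\eta}$. Uniformly in $x\in\TT$:
\begin{enumerate}[(i)]
\item $g_k(x)=G_k-a(x)+o(1)$ if $|x|\leq8L^{\theta-\eta}$;
\item $|g_k(x)|\leq C_0\eta\Lambda$ if $|x|\geq L^{\theta-\eta}$;
\item $g_k(x)=o(1)$ if $|x|\geq\rho/2$;
\item $\|g_k\|_2=o(1)$ and $\|g_{k+1}-g_k\|_2\leq C(k^{-1}+L\epsilon_k)$.
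\end{enumerate}
\end{lemma}

\begin{proof}
Write $q=q_k$ and $v=v(q)$. By \eqref{eqdrift}, $|v|=L^{-\theta+o(1)}$, $|q-u|\leq C|v|$ and $v/|v|\to Y/|Y|$. We have $\operatorname{Re}(1-\phi_q(\xi))\asymp|\xi|^2$ and $\operatorname{Im}\phi_q(\xi)=v\cdot\xi+O(|v||\xi|^3)$. Hence, for $\xi=2\pi\bn/L$,
\begin{equation}\label{eqsymbol}
N|1-\phi_q(\xi)|\geq c\bigl(|\bn|^2+L|v\cdot\bn|\bigr).
\end{equation}
For each fixed $\bn\neq0$ the right side tends to infinity, because $\bn\cdot Y\neq0$. Parseval's identity and dominated convergence give $\|g_k\|_2=o(1)$. Next, $|\phi_q-\phi_u|\leq C|1-\phi_q|$. By \eqref{eqqsuper}, the Fourier coefficient of $g_{k+1}-g_k$ at $\xi$ is therefore $O(k^{-1}|\bn|^{-2}+L\epsilon_k|\bn|^{-3})$. This proves (iv).

Let $j_1:=\lceil L^{2\theta+2\eta}\rceil=o(N)$, and let $W_j$ be a sum of $j$ independent steps with law $q$. We claim that
\begin{equation}\label{eqtrunc}
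g_q(x)=\sum_{j<j_1}\PP(W_j\equiv-x)+o(1).
\end{equation}
The difference between $g_q$ and the sum is $P_q^{j_1}g_q-j_1/N$, and
\[
\|P_q^{j_1}g_q\|_\infty\leq\sum_{\xi\neq0}\frac{|\phi_q(\xi)|^{j_1}}{N|1-\phi_q(\xi)|}.
\]
By \eqref{eqphi}, the frequencies with $d(\xi)>L^{-\theta-\eta/2}$ contribute $o(1)$. There are $o(N)$ remaining frequencies near $(\pi,\pi)$, and each contributes $O(1/N)$. Near the origin we are left with $|\bn|\leq L^{1-\theta-\eta/2}$.

Consider a shell $R\leq|\bn|<2R$, and fix the coordinate of $\bn$ that multiplies the smaller coordinate of $v$. As the other one varies, $Lv\cdot\bn$ runs through an arithmetic progression with step at least $L|v|/2$. By \eqref{eqsymbol}, the shell contributes at most $CR(R^{-2}+\Lambda/(L|v|))$. The dyadic shells with $R\geq R_1$ thus contribute at most $C/R_1+o(1)$. Each of the finitely many other terms tends to zero. Letting $R_1\to\infty$ proves \eqref{eqtrunc}.

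By Hoeffding's inequality, outside an event of probability $O(\exp(-L^c))$ we have $|W_j|<\rho/2$ for all $j<j_1$, and $|W_j|<L^{\theta-\eta}$ for all $j\leq L^{2\theta-4\eta}$. The first bound and \eqref{eqtrunc} give (iii). The second one and \eqref{eqheat} give (ii), since the sum of $1/j$ over $L^{2\theta-4\eta}<j<j_1$ is $6\eta\Lambda+o(1)$. The first bound also lets us replace the congruence in \eqref{eqtrunc} by equality in $\ZZ^2$, with $x$ a shortest lift.

For (i), choose $q'(e)=\frac\omega4e^{\mathbf t\cdot e}$ with $v(q')=v$, where $\omega$ is the normalizing constant. Then $\mathbf t\sim2v$ and $1-\omega\sim|v|^2$. The vector $q-q'$ has zero mass and zero drift, so it is even, and $|\phi_q-\phi_{q'}|\leq C|v||\xi|^2$. It follows that $\|g_q-g_{q'}\|_\infty\leq C|v|\Lambda=o(1)$. The proof of \eqref{eqtrunc} applies to $q'$ as well, and for that law
\[
\PP(W_j=-x)=e^{-\mathbf t\cdot x}\omega^j\,\PP^{(0)}(\widetilde S_j=x).
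\]
Here $\omega^{j_1}\leq\exp(-L^c)$, and $\mathbf t\cdot x=O(L^{-\eta/2})$ in the range of (i). Therefore $g_q(x)=\mathsf G(x)+o(1)$, where $\mathsf G(x):=\sum_{j\geq0}\omega^j\,\PP^{(0)}(\widetilde S_j=x)$.

The value $\mathsf G(0)$ is $2/\pi$ times the complete elliptic integral of the first kind with modulus $\omega$. Its classical expansion gives
\[
\mathsf G(0)=\frac1\pi\log\frac8{1-\omega}+o(1)=G_k+o(1).
\]
Finally,
\[
|\mathsf G(0)-\mathsf G(x)-a(x)|\leq\int\frac{1-\cos(\xi\cdot x)}{1-\phi_u}\,\frac{1-\omega}{1-\omega\phi_u}\frac{d\xi}{(2\pi)^2}\leq C|x|^2|v|^2\,\mathsf G(0)=o(1).\qedhere
\]
\end{proof}

From now on, $\eta$ is fixed as in Lemma~\ref{lemgreen} and so small that
\begin{equation}\label{eqeta}
2C_0\eta\leq\theta/\pi,\qquad2\theta+6\eta+5\pi\beta C_0\eta<2.
\end{equation}
For $|c|\leq\theta\Lambda/\pi$, put
\[
\Sigma(c):=\sum_{k=m_1}^T\frac1{N(G_k-c)}.
\]

\begin{lemma}\label{lemsigma}
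We have $Ne^{-\Sigma(0)}\to\Xi e^{-z}$ and $\Sigma'(0)\to\pi\beta$. Moreover, $\Sigma(c)\geq\Sigma(0)+c\Sigma'(0)$, and $\Sigma(c)=\Sigma(0)+\pi\beta c+o(1)$ for bounded $c$.
\end{lemma}

\begin{proof}
Since $T\sim(4\theta/\pi)N\Lambda^2$ and $G_k\sim(2\theta/\pi)\Lambda$, we have $\Sigma'(0)\to\pi/\theta$ and $\Sigma''=O(1/\Lambda)$. The inequality is convexity. Next, $G_k=G_T-(\theta/\pi)\log(T/k)$, so
\[
\Sigma(0)=\frac{T-m_1}{NG_T}+\frac\theta{\pi NG_T^2}\sum_{k=m_1}^T\log\frac Tk+O(\Lambda^{-1})=\frac T{NG_T}+1+o(1).
\]
By \eqref{eqTz} and \eqref{eqconst}, $G_T=(\theta/\pi)(2\Lambda+2\log\Lambda+\log(e\Xi)+o(1))$. Hence $T/(NG_T)=2\Lambda+z-\log(e\Xi)+o(1)$, which gives the first limit.
\end{proof}

\subsection{Avoidance probabilities}

The following estimate treats obstacles and potentials of either sign at once. Fix $J\geq1$. Let $\nu_1,\ldots,\nu_J$ be signed measures on $\TT$, each of total mass $1$ and total variation at most $3$, and let $|c_i|\leq\theta\Lambda/\pi$. Define
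\[
h_k:=1-\sum_{i=1}^J\frac{g_k*\nu_i}{G_k-c_i},\qquad\bar\nu_k:=\sum_{i=1}^J\frac{\nu_i}{G_k-c_i},\qquad\lambda_k:=\sum_{i=1}^J\frac1{N(G_k-c_i)}.
\]
Then
\begin{equation}\label{eqPh}
P_kh_k=h_k+\bar\nu_k-\lambda_k.
\end{equation}
Let $f:\TT\to[0,2]$ be equal to $1$ outside a set of at most $L^{2\theta}$ sites. Put
\[
w_k:=\prod_{m_1\leq j<k}f(S_j),\qquad\Pi_k:=\prod_{m_1\leq j<k}(1-\lambda_j),
\]
with empty products equal to $1$. Note that $\Pi_{T+1}\sim\exp(-\sum_i\Sigma(c_i))$.

\begin{proposition}\label{propFK}
Assume that
\begin{equation}\label{eqsecond}
\bE\Bigl(\prod_{k\leq j<k'}f(S_j)^2\Bigm|\FF_k\Bigr)\leq C,\qquad m_1\leq k\leq k'\leq T+1,
\end{equation}
which is automatic if $f\leq1$.
\begin{enumerate}[(i)]
\item If $f\cdot(h_k+\bar\nu_k)\leq h_k$ for all $k$, then $\bE w_k\leq(1+o(1))\Pi_k$ for all $k\leq T+1$.
\item If $f\cdot(h_k+\bar\nu_k)\geq h_k$ and $\bE w_k\leq C\Pi_k$ for all $k$, then $\bE w_{T+1}\geq(1-o(1))\Pi_{T+1}$.
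\end{enumerate}
The error terms are uniform in $f$, $\nu_i$ and $c_i$.
\end{proposition}

\begin{proof}
Let $\mathsf y_k:=\bE w_k$ and $\mathsf z_k:=\bE[w_kh_k(S_k)]$. Suppose that $k\geq m_1$ and that $\varphi$ is an $\FF_{k-N}$-measurable function on $\TT$ with $\|\varphi\|_2\leq\varepsilon$. Given $\FF_{k-N}$, the next $N$ steps are independent, so $\bE(\varphi(S_k)^2\mid\FF_{k-N})\leq C\varepsilon^2$ by \eqref{eqheat}. The conditional Cauchy--Schwarz inequality and \eqref{eqsecond} give
\begin{equation}\label{eqCS}
\bE[w_k|\varphi(S_k)|]\leq C\varepsilon\,\mathsf y_{k-N}.
\end{equation}
Because of the delay, $q_k$, $h_k$ and $h_{k+1}$ are all $\FF_{k-N}$-measurable. By Lemma~\ref{lemgreen}(iv), $\|h_k-1\|_2=o(1/\Lambda)$. Hence $|\mathsf z_k-\mathsf y_k|\leq o(1)\mathsf y_{k-N}$, and in particular $\mathsf z_{m_1}=1+o(1)$.

In case (i), \eqref{eqPh} gives $fP_kh_k\leq h_k-\lambda_kf$. Thus
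\[
fP_kh_{k+1}\leq(1-\lambda_k)h_k+\varphi_k,\qquad\varphi_k:=\lambda_k(h_k-f)+fP_k(h_{k+1}-h_k).
\]
We have $\sum_k\lambda_k=O(\Lambda)$ and $\|h_k-f\|_2=o(1/\Lambda)$. Also, $\|h_{k+1}-h_k\|_2\leq C(k^{-1}+L\epsilon_k)/\Lambda$, and by \eqref{eqqsuper} the sum of these bounds is $O(\Lambda^{-1+2\delta})$. So $\|\varphi_k\|_2\leq\varepsilon_k$ for deterministic $\varepsilon_k$ with $\sum_k\varepsilon_k=o(1)$. Conditioning on $\FF_k$ and using \eqref{eqCS}, we obtain
\[
\mathsf z_{k+1}=\bE[w_kf(S_k)P_kh_{k+1}(S_k)]\leq(1-\lambda_k)\mathsf z_k+C\varepsilon_k\mathsf y_{k-N}.
\]
Let $\bar{\mathsf y}:=\max_{k\leq T+1}\mathsf y_k/\Pi_k<\infty$. Since $\Pi_{k-N}\leq2\Pi_{k+1}$, dividing by $\Pi_{k+1}$ and summing gives $\mathsf z_k/\Pi_k\leq1+o(1)+o(1)\bar{\mathsf y}$. The same bound then holds for $\mathsf y_k/\Pi_k$, so $\bar{\mathsf y}\leq1+o(1)$.

In case (ii), the same computation gives $\mathsf z_{k+1}\geq(1-\lambda_k)\mathsf z_k-C\varepsilon_k\mathsf y_{k-N}$, and $\bar{\mathsf y}\leq C$ by assumption. The claim follows in the same way.
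\end{proof}

To check the hypotheses, suppose that each $\nu_i$ is carried by a set $D_i$ of diameter at most $8L^{\theta-\eta}$, and that these sets are at mutual distances at least $\rho/2$. By Lemma~\ref{lemgreen}(i) and (iii),
\begin{equation}\label{eqlocal}
(G_k-c_i)h_k(x)=a*\nu_i(x)-c_i+o(1),\qquad x\in D_i.
\end{equation}
At a site where $f=0$, the hypothesis of (i) reads $h_k\geq0$, and that of (ii) reads $h_k\leq0$. At a site where $f=1$ and $\bar\nu_k=0$, both hold.

\begin{corollary}\label{coravoid}
Fix finite nonempty sets $K_1,\ldots,K_J\subset\ZZ^2$. Uniformly over $x_1,\ldots,x_J$ at mutual distances at least $\rho$,
\[
N^J\,\bP(x_i+K_i\subset U\text{ for all }i)\longrightarrow\prod_{i=1}^J\Xi e^{-z}e^{-\pi\beta\capa(K_i)}.
\]
\end{corollary}

\begin{proof}
Let $f$ be $0$ on $\bigcup_i(x_i+K_i)$ and $1$ elsewhere, and let $\nu_i$ be the translate of $\hm_{K_i}$ by $x_i$. Fix $\varepsilon>0$. By \eqref{eqlocal}, Proposition~\ref{propFK}(i) applies with $c_i=\capa(K_i)-\varepsilon$. Part (ii) then applies with $c_i=\capa(K_i)+\varepsilon$, because the two sequences $\Pi_k$ have a bounded ratio. Use Lemma~\ref{lemsigma} and let $\varepsilon\downarrow0$.
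\end{proof}

\subsection{Absence of large clusters}

For $\beta\leq2$, the set $\cV^\beta$ has infinite expected size \cite[Theorem 2.5(i)]{CPV}. A union bound therefore cannot show that the clusters are small when $p\leq13/16$. We first separate the paths that spend little time near the cluster.

\begin{proposition}\label{propsmall}
Fix $J\geq1$. There are $c,C>0$ such that, for all large $R_0$,
\[
\limsup_{L\to\infty}\ \sup N^J\,\bP\bigl(x_1,\ldots,x_J\in U,\ \text{and }R_0\leq|y-x_1|\leq\rho\text{ for some }y\in U\bigr)\leq CR_0^{-c},
\]
where the supremum is over $x_1,\ldots,x_J$ at mutual distances at least $3\rho$.
\end{proposition}

\begin{proof}
We take $x_1=0$ to lighten the notation, and put $E:=\{x_1,\ldots,x_J\in U\}$. We apply Proposition~\ref{propFK}(i) three times. Each time, for $i\geq2$ we choose $\nu_i=\1_{x_i}$, $c_i=-1$ and $f(x_i)=0$. Then $h_k(x_i)\geq0$ by Lemma~\ref{lemgreen}, and each such point contributes a factor $C/N$ by Lemma~\ref{lemsigma}. The function $f$ equals $1$ wherever it is not specified.

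\emph{Large distances.} Let $L^{\theta-\eta}\leq|y|\leq\rho$. Use the two measures $\1_0$ and $\1_y$, both with $c=-2C_0\eta\Lambda$, and put $f(0)=f(y)=0$. Lemma~\ref{lemgreen} gives $h_k\geq0$ at $0$ and at $y$. By Lemma~\ref{lemsigma},
\[
\bP(E,\ y\in U)\leq CN^{-J-1}L^{5\pi\beta C_0\eta}.
\]
There are $O(\rho^2)$ such points $y$. By \eqref{eqeta}, their total contribution is $o(N^{-J})$.

\emph{Intermediate distances.} Let $R$ be a power of two with $R_0/2\leq R\leq L^{\theta-\eta}$, and consider the points with $R\leq|y|<2R$. Let $\sigma$ be the uniform probability measure on $B_R:=B(5Re_1,R)$. Put
\[
\sa:=\frac2\pi\log R,\qquad\mathcal L:=\frac1\sa\sum_{k=m_1}^T\sigma(S_k).
\]
The set $B_R\cup\{0,y\}$ has diameter at most $8R$, and on it $a*\sigma=\sa+O(1)$. Moreover, $a(y)=\sa+O(1)$, and both $a(x)$ and $a(x-y)$ equal $\sa+O(1)$ for $x\in B_R$. Since $\beta>1$, we may successively choose
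\[
\beta'\in(1,\beta),\quad b_+\in(1/\beta',1),\quad t\in(0,1/2)\text{ with }\beta'<(1-t)\beta,\quad b_-\in\left(\frac t{1-t},\frac{t\beta}{\beta'}\right).
\]
We claim that, for $R_0$ large,
\begin{align}
\bE[e^{-b_-\mathcal L};E]&\leq CN^{-J}R^{-2\beta t+o(1)},\label{eqneg}\\
\bE[e^{b_+\mathcal L};E,\ y\in U]&\leq CN^{-J}.\label{eqpos}
\end{align}
Splitting according to whether $\mathcal L\leq2\beta'\log R$ then gives
\[
\bP\bigl(E,\text{ and }R\leq|y|<2R\text{ for some }y\in U\bigr)\leq CN^{-J}\bigl(R^{2\beta'b_--2\beta t+o(1)}+R^{2-2\beta'b_+}\bigr).
\]
Both exponents are negative, so summing over $R$ proves the proposition.

For \eqref{eqneg}, take $\nu_1=(1-t)\1_0+t\sigma$ and $c_1=t\sa-C_1$, with $C_1$ a large constant. Put $f(0)=0$ and $f=e^{-b_-\sigma/\sa}$ on $B_R$. Write $\psi:=(G_k-c_1)h_k$. By \eqref{eqlocal}, $\psi(0)\geq0$ and $\psi=(1-t)\sa+O(1)$ on $B_R$. On that ball,
\[
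f\cdot(\psi+t\sigma)\leq\psi\exp(t\sigma/\psi-b_-\sigma/\sa)\leq\psi.
\]
Proposition~\ref{propFK}(i) applies, and $\Sigma(c_1)\geq\Sigma(0)+(2\beta t-o(1))\log R-C$ gives \eqref{eqneg}.

For \eqref{eqpos}, take $\nu_1=\1_0+\1_y-\sigma$ and $c_1=-C_1$. Put $f(0)=f(y)=0$ and $f=e^{b_+\sigma/\sa}$ on $B_R$. Now $\psi\geq0$ at $0$ and at $y$, and $\psi=\sa+O(1)$ on $B_R$. On that ball,
\[
f\cdot(\psi-\sigma)\leq\psi\exp(b_+\sigma/\sa-\sigma/\psi)\leq\psi.
\]
So \eqref{eqpos} follows once we verify \eqref{eqsecond}.

Let $\Phi_j:=g_j*(\sigma-\frac12\1_0-\frac12\1_y)$, so that $P_j\Phi_j=\Phi_j-\sigma+\frac12(\1_0+\1_y)$. By the maximum principle, $\Phi_j$ attains its maximum on $B_R$ and its minimum on $\{0,y\}$. Lemma~\ref{lemgreen}(i) therefore gives
\[
-\sa/2-C\leq\Phi_j\leq C.
\]
The Fourier transform of $\sigma-\frac12\1_0-\frac12\1_y$ is $O(R|\xi|)$, and $|\phi_{q_{j+1}}-\phi_{q_j}|\leq C|q_{j+1}-q_j||\xi|$. Hence $\|\Phi_{j+1}-\Phi_j\|_\infty\leq CR\Lambda|q_{j+1}-q_j|$. By \eqref{eqqsuper} and \eqref{eqdrift}, the sum over $j$ is at most $CR\Lambda L^{-\theta}=o(1)$.

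Let $H$ be the first time, from $k$ on, at which $S$ is in $\{0,y\}$. Optional stopping for $\Phi_j(S_j)$ yields
\[
\bE\Bigl(\sum_{j=i}^T\sigma(S_j)\1\{j<H\}\Bigm|\FF_i\Bigr)\leq\frac\sa2+C,\qquad i\geq k.
\]
Put $A_j:=(f(S_j)^2-1)_+\1\{j<H\}$. Since $b_+<1$ and $\sigma/\sa$ is small, for large $R_0$ there is a constant $\varkappa<1$ such that $\bE(\sum_{j=i}^TA_j\mid\FF_i)\leq\varkappa$ for all $i\geq k$. The product in \eqref{eqsecond} is at most $\prod_{j=k}^T(1+A_j)$. Following Khas'minskii \cite{Kh}, we expand this product and condition successively. The terms of degree $d$ have total conditional expectation at most $\varkappa^d$. Thus \eqref{eqsecond} holds with the constant $1/(1-\varkappa)$.
\end{proof}

\subsection{Completion of the proof}\label{secend}

\begin{proof}[Proof of Theorems~\ref{thmsuper} and \ref{thmclusters}]
We first compute the mass of $\mathsf m$. By \eqref{eqRI}, inclusion--exclusion and the translation invariance of capacity, $\PP(\cV^\beta=K-x)=\PP(\cV^\beta=K)$ whenever $K$ is finite and $0,x\in K$. Each finite set containing $0$ has a unique representation $K-x$ with $K\in\sK$ and $x\in K$. Since $\cV^\beta$ is finite, $\chi=\sum_{K\in\sK}\mathsf m(K)$.

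For $x\in\TT$ and $K\in\sK$, let $E(x,K):=\{U\cap B(x,\rho)=x+K\}$. Fix $K_1,\ldots,K_J\in\sK$, and let $x_1,\ldots,x_J$ be at mutual distances at least $3\rho$. For each fixed large $R$, Corollary~\ref{coravoid}, inclusion--exclusion and \eqref{eqRI} give
\[
N^J\,\bP\bigl(U\cap B(x_i,R)=x_i+K_i\text{ for all }i\bigr)\longrightarrow\prod_{i=1}^J\Xi e^{-z}\,\PP\bigl(\cV^\beta\cap B(0,R)=K_i\bigr).
\]
By Proposition~\ref{propsmall}, replacing $R$ by $\rho$ changes the left side by at most $CR^{-c}+o(1)$. Letting $R\to\infty$, we obtain, uniformly in the points $x_i$,
\begin{equation}\label{eqfact}
N^J\,\bP\Bigl(\bigcap_{i=1}^JE(x_i,K_i)\Bigr)\longrightarrow\prod_{i=1}^J\Xi e^{-z}\,\mathsf m(K_i).
\end{equation}

Restrict $K$ to a finite subfamily of $\sK$. If two distinct events $E(x,K)$ and $E(x',K')$ occur, then $|x-x'|>\rho$. Otherwise $x'-x\in K$ and $x-x'\in K'$, which forces $x=x'$ and then $K=K'$. Only $o(N^J)$ tuples have two points within distance $3\rho$. Those among them whose mutual distances exceed $\rho$ have probability $O(N^{-J})$ each, by Corollary~\ref{coravoid}. Thus \eqref{eqfact} shows that all factorial moment measures of
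\[
\sum_{x,K}\1_{E(x,K)}\1_{(x/L,K)}
\]
converge to those of the Poisson process with intensity $\Xi e^{-z}dx\otimes\mathsf m$. By the method of moments, the restricted process converges in law.

Next, Proposition~\ref{propsmall} with $J=1$ and a union bound show that, with probability at least $1-CR_0^{-c}-o(1)$, no two points of $U$ are at a distance in $[R_0,\rho]$. On this event, the clusters of $U$ have diameter less than $R_0$, and they are exactly the sets $x+K$ for which $E(x,K)$ occurs. Hence, under $\bP$, the diameters are tight and the cluster process of $U$ converges to the Poisson process above.

The set of sites unvisited at time $T$ is $U\setminus\mathcal R$. The proof of Proposition~\ref{propFK} is unchanged if we condition on $\FF_{m_1}$ and start the products at $m_1+D$. This alters $\Sigma(c)$ by $o(1)$. It follows that $\bP(x\in U\mid\FF_{m_1})\leq2\Xi e^{-z}/N$ for large $L$, and so
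\[
\bP(U\cap\mathcal R\neq\emptyset)\leq2\Xi e^{-z}\,\frac{\bE|\mathcal R|}N.
\]

Finally, we let the realization vary. By \eqref{eqinit}, the last bound tends to zero in $\PP$-probability. Therefore the conditional law of $\cN_L$ under $\QQ$, given $\FF_{m_0}$, converges in probability to the Poisson law with intensity $\Xi e^{-z}dx\otimes\mathsf m$. The vector $m_0^{-\alpha}\widetilde S_{m_0}$ is $\FF_{m_0}$-measurable and converges to $Y$ almost surely under $\PP$. Proposition~\ref{propdelay} transfers the joint convergence of this vector and $\cN_L$ from $\QQ$ to $\PP$, and likewise the tightness of the diameters. This proves Theorem~\ref{thmclusters}.

The event $\{\tc\leq T_L(z)\}$ is the event that there is no cluster. Hence, for every bounded continuous $\Psi$ and every $z$,
\[
\EE[\Psi(Y);\tc\leq T_L(z)]\longrightarrow\EE\bigl[\Psi(Y)\exp(-\chi\,\Xi e^{-z})\bigr],
\]
which is Theorem~\ref{thmsuper}.
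\end{proof}

\begin{question}[The critical window]
Let $p=p_L$ decrease to $5/8$ as $L\to\infty$. At what rate of convergence does the $\log\log L$ coefficient pass from $-1$ to $+2$, and which limit laws arise in between?
\end{question}

\end{document}
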